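\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kl}{\mathrm{Kl}_2}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,{#1})}

\title[The divisor function along arithmetic progressions]{The divisor function along arithmetic progressions, uniformly in the residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the divisor function up to $X$ is equidistributed in every reduced residue class for all but a proportion $O(\eps)$ of the moduli of size $X^{2/3+\eps}$. Grimmelt and Merikoski obtained the proportion $O(\sqrt{\eps})$, for one class at a time. We also prove, uniformly in $a\in\Z$, equidistribution in the class of $a$ for a positive proportion of the moduli of any exponent below $7/10$. The previous limit, due to Fouvry and Iwaniec, was $11/16$.
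\end{abstract}
\maketitle

\section{Introduction}
Let $d(n)$ be the number of divisors of $n$. For $(a,q)=1$ put
\[
\Delta(X;q,a):=\sum_{\substack{n\le X\\ n\equiv a\pmod q}}d(n)-\frac1{\varphi(q)}\sum_{\substack{n\le X\\ (n,q)=1}}d(n),
\qquad
\Delta^*(X;q):=\max_{(a,q)=1}|\Delta(X;q,a)|.
\]
The problem is to save a power of $X$ over $X/q$ for moduli as large as possible. The bound $\Delta^*(X;q)\le X^{o(1)}(q^{1/2}+X^{1/3})$ of Selberg and Hooley \cite{Hooley} does this for $q\le X^{2/3-\eps}$. Larger individual moduli have been reached when they have a special shape. Khan \cite{Khan} and Liu, Shparlinski, and Zhang \cite{LSZ} treat prime powers. For smooth square-free moduli, Irving \cite{Irving} and Wu and Xi \cite{WuXi} obtain the exponents $2/3+1/246$ and $2/3+1/232$.

More is known on average over $q$. For a fixed integer $a$, Fouvry \cite{Fouvry} covers the range $X^{2/3+\eps}\le q\le X^{1-\eps}$. Our concern is with estimates that place no restriction on the size of $a$. Fouvry and Iwaniec \cite{FI} proved such an estimate for moduli $q=su$, with $s$ square-free and $(s,u)=1$, in the range
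\begin{equation}\label{eq:FI}
s\le X^{3/8},\qquad su^2\le X^{1-\eps}.
\end{equation}
Grimmelt and Merikoski \cite[Theorem 1.1]{GM} showed that for any $a\in\Z$ and $Q<X^{2/3+\eps}$ one has $\Delta(X;q,a)\ll X^{1-\eps}(\log X)^{O(1)}/q$ outside a set of $O(\sqrt\eps\,Q)$ moduli $q\in(Q,2Q]$. Their exceptional set depends on $a$. Our first result replaces $\sqrt\eps$ by $\eps$ and treats all residue classes at once.

\begin{theorem}\label{thm:exceptional}
Let $X\ge16$, $\eps\ge\frac{\log\log X}{\log X}$, and $1\le Q\le X^{2/3+\eps}$. Then
\[
\Delta^*(X;q)\le\frac{X^{1-\eps}}{q}
\]
for all but $O(\eps Q)$ moduli $q\in(Q,2Q]$. The implied constant is absolute.
\end{theorem}

For smaller $\eps$ the statement in \cite{GM} follows from the trivial bound $\Delta^*(X;q)\ll X(\log X)/q$. If $A\ge1$ and $Q\le X^{2/3}(\log X)^A$, Theorem \ref{thm:exceptional} saves $(\log X)^A$ in every reduced class, outside a proportion $O(A\log\log X/\log X)$ of the moduli.

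Neither \eqref{eq:FI} nor the factorable estimate \cite[Theorem 1.3]{GM} reaches moduli larger than $X^{11/16}$. Our second result passes this point.

\begin{theorem}\label{thm:level}
Let $\eta>0$ and let $\mathcal Q$ be the set of integers $q=su$ with $s,u\ge1$ and
\begin{equation}\label{eq:range}
su^2\le X^{1-\eta},\qquad s^7u^4\le X^{4-\eta}.
\end{equation}
Then, uniformly for all $a\in\Z$,
\[
\sum_{\substack{q\in\mathcal Q\\ (q,a)=1}}|\Delta(X;q,a)|\ll_\eta X^{1-\eta/25}.
\]
\end{theorem}

The second condition in \eqref{eq:range} follows from the first when $s\le X^{2/5}$, so the exponent $3/8$ in \eqref{eq:FI} becomes $2/5$. The set $\mathcal Q$ contains every $q\le X^{7/10-\eta}$ with a divisor in $[X^{3/10-\eta},X^{3/10}]$, and for small $\eta$ these form a positive proportion of all moduli up to $X^{7/10-\eta}$. It also contains every $X^\eta$-smooth $q\le X^{7/10-\eta}$, as one sees by taking for $s$ the largest divisor of $q$ not exceeding $X^{2/5}$.

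Finally, we prove an estimate of Bombieri--Vinogradov type, with the maximum inside the sum.

\begin{theorem}\label{thm:BV}
Let $\eta>0$ and let $\mathcal Q$ be one of the following sets:
\begin{enumerate}
\item[(i)] the integers $q\le X^{2/3+\eta/22}$ with a divisor in $[X^\eta,X^{1/3-\eta}]$;
\item[(ii)] the $X^\eta$-smooth integers $q\le X^{11/16-\eta}$.
\end{enumerate}
Then, for an absolute constant $c>0$,
\[
\sum_{q\in\mathcal Q}\Delta^*(X;q)\ll_\eta X^{1-c\eta}.
\]
\end{theorem}

\subsection{Factorable estimates}
The three theorems are deduced from two estimates with smooth weights. For $\delta\in(0,1)$, call $\psi$ a \emph{$\delta$-weight} if it is smooth, supported on $[1,2]$, and $\|\psi^{(j)}\|_\infty\ll_j\delta^{-j}$ for $j\ge0$. Put
\[
\Delta^\psi(X;q,a):=\sum_n\psi(n/X)d(n)\Bigl(\1_{n\equiv a\pmod q}-\frac{\1_{(n,q)=1}}{\varphi(q)}\Bigr),
\]
and write $u\sim U$ for $U<u\le2U$.

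\begin{theorem}\label{thm:factorMax}
Let $r,s\ge1$ be coprime with $s$ square-free. Let $U\ge1/2$, $X\ge\max(2,rsU)$, and let $\psi$ be a $\delta$-weight. Then
\[
\frac1U\sum_{\substack{u\sim U\\ (u,s)=1}}\max_{(a,rsu)=1}|\Delta^\psi(X;rsu,a)|\ll\delta^{-5}d(rs)^{O(1)}(\log X)^{O(1)}\mathcal L_{r,s}(U,X),
\]
where $\mathcal L_{r,s}(U,X)$ is the smaller of
\begin{gather}
(rs)^{1/2}+X^{1/4}r^{1/4}U^{1/2}+X^{1/4}s^{1/8},\label{eq:L1}\\
(rs)^{1/2}+X^{1/10}s^{3/10}(rU)^{2/5}+X^{1/8}s^{5/16}(rU)^{1/4}.\label{eq:L2}
\end{gather}
\end{theorem}

At $rsU=X^{2/3}$ this saves a power even when $r=1$. Thus one small factor of the modulus is enough, where \cite{GM} needs two. This is the reason for the smaller exceptional set. The next estimate is stronger for large $U$, but it keeps the class modulo $s$ fixed.

\begin{theorem}\label{thm:factorLevel}
Let $s$ be square-free and $(a,s)=1$. Let $U\ge1/2$, $X\ge\max(2,sU)$, and let $\psi$ be a $\delta$-weight. Then, uniformly in $a$,
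\begin{gather*}
\frac1U\sum_{\substack{u\sim U\\ (u,s)=1}}\ \max_{\substack{b\equiv a\pmod s\\ (b,u)=1}}|\Delta^\psi(X;su,b)|\ll\delta^{-5}d(s)^{O(1)}(\log X)^{O(1)}\mathcal M_s(U,X),\\
\mathcal M_s(U,X)=X^{1/2}s^{-1/2}+s^{3/4}+s^{1/4}U^{1/2}.
\end{gather*}
\end{theorem}

\subsection{Remarks}
\begin{enumerate}
\item One would like Theorem \ref{thm:BV} for \emph{all} moduli up to $X^{2/3+c}$. We do not prove this. For $\eta\le1/10$, each modulus omitted in (i) is an integer below $X^\eta$ times at most two primes, each larger than $X^{1/3-\eta}$. So the remaining cases are essentially primes and products of two primes of nearly equal size.
\item Any improvement in the order of the exceptional set in Theorem \ref{thm:exceptional} must deal with prime moduli. Indeed, for small $\eps$ a proportion $\gg\eps$ of the $q\sim X^{2/3+\eps}$ have a prime factor $p>X^{2/3+\eps/2}$. Equidistribution in all reduced classes modulo such a $q$ implies that $d(n)\1_{(n,q/p)=1}$ is equidistributed modulo $p$, beyond the range of Selberg and Hooley.
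\item The possibility of a maximum over $a$ was raised in \cite[Section 1.2]{GM}. Theorem \ref{thm:factorMax} provides an estimate of this kind.
\end{enumerate}

\subsection{Sketch of the proof}
This subsection is informal. Vorono\"\i\ summation turns $\Delta(X;q,a)$ into $Xq^{-3/2}\sum_{n\le N}d(n)\Kl(an;q)$ with $N=q^2/X$. For Theorem \ref{thm:factorMax} with $r=1$ we follow \cite{GM} in applying Cauchy--Schwarz with the small factor $u$ inside. This leads to
\[
\sum_{n\le N}\Kl(a_1n;su_1)\Kl(a_2n;su_2).
\]
In \cite{GM} the $q$-van der Corput method of Heath-Brown \cite{HB} is then applied with a second factor of the modulus. We shift by multiples of $u_1$ and $u_2$ themselves. Only the modulus $s$ survives, and $N$ is larger than $s^{1/2}$. Since $a_1,a_2$ are unrelated, the part modulo $s$ need not oscillate. When it oscillates little, the cancellation comes from $u_1\ne u_2$ instead.

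For Theorem \ref{thm:factorLevel} we take a second moment over all classes modulo $u$. This gives the condition $n_1-n_2=uh$, and we replace $u$ by the complementary divisor $h$. For each $h$ we are left with a bilinear form whose matrix, for $s=p$ prime, is
\begin{equation}\label{eq:matrix}
T_b(x,y)=\1_{x\ne y}\,\Kl\Bigl(\frac{bx}{(x-y)^2};p\Bigr)\Kl\Bigl(\frac{by}{(x-y)^2};p\Bigr),\qquad x,y\in\F_p.
\end{equation}
This reduction is essentially that of Fouvry and Iwaniec \cite{FI}, who conclude with a bound of Katz for a sum of products of four Kloosterman sums. We show instead that, up to small terms, $T_b$ is a convolution operator on $\F_p^2$ restricted to functions of the product of the coordinates. Its multiplier is a hyper-Kloosterman sum, and so Deligne's bound gives $\|T_b\|\ll p^{1/2}$.

\section{Lemmas on exponential sums}
We write $e_q(x)=e^{2\pi ix/q}$ and $\partial_cF(n)=F(n)F(n+c)$, and $\|\alpha\|$ is the $\ell^2$-norm of a sequence. We use without comment that a constant raised to the number of prime factors of $s$ is at most $d(s)^{O(1)}$, and that $\sum_{1\le h\le H}(h,s)\le d(s)H$ for all $H>0$.

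\subsection{Complete sums modulo primes}
The normalized Kloosterman sum
\[
\Kl(a;q):=q^{-1/2}\sum_{x\,(q)^*}e_q(ax+\overline x)
\]
is real. For every $a\in\Z$ it satisfies the Estermann--Weil bound $|\Kl(a;q)|\le d(q)$ \cite[Corollary 11.12]{IK}, and
\begin{equation}\label{eq:twist}
\Kl(a;rs)=\Kl(a\overline r^2;s)\Kl(a\overline s^2;r)\qquad\text{if }(r,s)=1.
\end{equation}
The next lemma is due to Fouvry, Kowalski, and Michel \cite[Corollaries 1.6 and 1.7 and Section 3]{FKM}. For $y=0$ see also \cite[Proposition 3.2]{FGKM}.

\begin{lemma}\label{le:FKM}
Let $\gamma_1,\dots,\gamma_k$ be distinct non-constant affine maps of $\F_p$, let $m_1,\dots,m_k\ge0$ be integers, and let $y\in\F_p$. Then
\[
\frac1p\sum_{x\in\F_p}e_p(xy)\prod_{i=1}^k\Kl(\gamma_i(x);p)^{m_i}=\1_{y=0}\prod_{i=1}^kA(m_i)+O_{m_1,\dots,m_k}(p^{-1/2}),
\]
where $A(m)=\frac2\pi\int_0^\pi(2\cos\theta)^m\sin^2\theta\,d\theta$. In particular $A(0)=A(2)=1$ and $A(1)=0$.
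\end{lemma}

Given $b_p,b_p'\in\F_p^\times$ for each prime $p$, we define for square-free $t$
\[
\Psi_p(x):=\Kl(b_px;p)\Kl(b_p'x;p)-\1_{b_p=b_p'},\qquad\Psi_t:=\prod_{p\mid t}\Psi_p.
\]
All estimates below are uniform in the $b_p$ and $b_p'$.

\begin{lemma}\label{le:complete}
Let $1\le k\le4$ and $y,c_1,\dots,c_k\in\F_p$. If $y\ne0$, or if some $c_i$ differs from all the others, then
\[
\sum_{x\in\F_p}e_p(xy)\prod_{i=1}^k\Psi_p(x+c_i)\ll p^{1/2}.
\]
\end{lemma}
\begin{proof}
Expand the product and apply Lemma \ref{le:FKM}. For $y\ne0$ there is no main term. Suppose that $y=0$ and that $c_1$ differs from the other $c_i$. The maps $b_p(x+c_1)$ and $b_p'(x+c_1)$ vanish at $-c_1$, so they differ from the maps in the other factors. The total main term therefore has the factor $A(2)-1=0$ if $b_p=b_p'$, and the factor $A(1)^2=0$ otherwise.
\end{proof}

\subsection{A complete bilinear form modulo primes}
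The following lemma is the key to the exponent $7/10$.

\begin{lemma}\label{le:norm}
For $b\in\F_p^\times$ and $\alpha,\beta:\F_p\to\C$, the matrix \eqref{eq:matrix} satisfies
\[
\sum_{x,y\in\F_p}\alpha_x\beta_yT_b(x,y)\ll p^{1/2}\|\alpha\|\|\beta\|.
\]
\end{lemma}
\begin{proof}
Replacing $(x,y)$ by $(bx,by)$, we may assume that $b=1$. Put $S(m,n)=\sum_{t\ne0}e_p(mt+n/t)$ and $S(m)=S(m,1)=p^{1/2}\Kl(m;p)$. Then $S(0)=-1$, and $S(m,n)=S(mn)$ unless $m=n=0$. Open the two sums in $S(m)S(n)$ and let $\tau$ be the ratio of the summation variables. For $m\neq n$ this gives the classical product formula
\[
S(m)S(n)=\sum_{\tau\ne0}S(m+n\tau,1+1/\tau)=\sum_{\tau\ne0}S\bigl((m+n\tau)(1+1/\tau)\bigr).
\]
Let $x,y$ be distinct and non-zero. Set $z=x-y$, $f(\tau)=(x+y\tau)(1+1/\tau)$, and $\Omega=\F_p\setminus\{0,-1,-x/y\}$. We obtain
\[
pT_1(x,y)=-2+\sum_{\tau\in\Omega}S\bigl(f(\tau)/z^2\bigr).
\]
The M\"obius map $\sigma(t)=-x(1+t)/(x+yt)$ exchanges $0$ with $-1$ and $\infty$ with $-x/y$, so it permutes $\Omega$. Moreover,
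\[
x+y\sigma(t)=\frac{xz}{x+yt},\qquad1+\frac1{\sigma(t)}=\frac{zt}{x(1+t)},\qquad\text{so that}\qquad f(\sigma(t))=\frac{z^2}{f(t)}.
\]
Define $G$ on $\F_p^2$ by $G(v_1,v_2)=S(1/(v_1v_2))$ if $v_1v_2\ne0$, and $G(v_1,v_2)=0$ otherwise. The substitution $\tau=\sigma(t)$ gives
\begin{equation}\label{eq:identity}
pT_1(x,y)=R(x,y)-2,\qquad R(x,y):=\sum_{t\ne0}G(x+yt,1+1/t).
\end{equation}

We now bound the form with matrix $R$, including its diagonal. Each pair $v,w\in(\F_p^\times)^2$ can be written uniquely as $v=(x\rho,1/\rho)$ and $w=(yt\rho,1/(t\rho))$ with $x,y,t,\rho\ne0$. Then $G(v+w)=G(x+yt,1+1/t)$, and hence
\[
(p-1)\sum_{x,y\ne0}\alpha_x\beta_yR(x,y)=\sum_{v,w\in(\F_p^\times)^2}\alpha_{v_1v_2}\beta_{w_1w_2}G(v+w).
\]
By Plancherel's formula on $\F_p^2$, the right side is at most $(p-1)\|\alpha\|\|\beta\|\max|\widehat G|$ in absolute value, where
\[
\widehat G(\xi_1,\xi_2)=\sum_{v\in\F_p^2}G(v)e_p(\xi_1v_1+\xi_2v_2)=\sum_{v_1v_2v_3v_4=1}e_p(\xi_1v_1+\xi_2v_2+v_3+v_4).
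\]
If $\xi_1\xi_2\ne0$ this is a hyper-Kloosterman sum, of modulus at most $4p^{3/2}$ by Deligne's theorem \cite[\S7]{Deligne}. If $\xi_1\xi_2=0$ it is a product of three Ramanujan sums, two of which equal $-1$, so its modulus is at most $p$. Thus $R$ has norm at most $4p^{3/2}$.

It remains to bound the difference between $pT_1$ and $R$. The diagonal entries satisfy $|R(x,x)|\le2p^{3/2}$ by Weil's bound. The constant in \eqref{eq:identity} gives a matrix of norm at most $2p$. The row $x=0$ and the column $y=0$ of $pT_1$ have entries $O(p^{1/2})$, and so have norm $O(p)$. Altogether $\|pT_1\|\ll p^{3/2}$.
\end{proof}

\subsection{Incomplete sums: P\'olya--Vinogradov bounds}

\begin{lemma}\label{le:PV}
Let $t$ be square-free, $c,c'\in\Z$, and let $I$ be an interval containing at most $N$ integers. Then
\begin{align}
\sum_{n\in I}\partial_c\Psi_t(n)&\ll d(t)^{O(1)}(\log2t)\bigl(t^{1/2}+N(c,t)^{1/2}t^{-1/2}\bigr),\label{eq:PV1}\\
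\sum_{n\in I}\partial_c\partial_{c'}\Psi_t(n)&\ll d(t)^{O(1)}(\log2t)\bigl(t^{1/2}+N(cc',t)^{1/2}t^{-1/2}\bigr).\label{eq:PV2}
\end{align}
If $v_1\ne v_2$ are positive integers coprime to $t$, and $(a_i,v_i)=1$, then
\begin{equation}\label{eq:PV3}
\sum_{n\in I}\Psi_t(n)\Kl(a_1n;v_1)\Kl(a_2n;v_2)\ll d(t)^{O(1)}(tv_1v_2)^{1/2}\log(2tv_1v_2).
\end{equation}
\end{lemma}
\begin{proof}
If $p\nmid c$, the shifts $0,c$ are distinct modulo $p$. If $p\nmid2cc'$, one of the shifts $0,c,c',c+c'$ differs from the other three: this is $0$ when $c+c'\not\equiv0$, and $c$ otherwise. Let $\Theta$ be the summand in \eqref{eq:PV1} or \eqref{eq:PV2}, and let $g=c$ or $g=2cc'$ respectively. Lemma \ref{le:complete} and the Chinese remainder theorem give
\[
\sum_{x\,(t)}\Theta(x)e_t(xy)\ll d(t)^{O(1)}t^{1/2}(y,g,t)^{1/2}.
\]
By Fourier inversion,
\[
\sum_{n\in I}\Theta(n)\ll d(t)^{O(1)}\Bigl(\frac{N(g,t)^{1/2}}{t^{1/2}}+t^{1/2}\sum_{1\le y\le t/2}\frac{(y,t)^{1/2}}{y}\Bigr),
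\]
which proves the first two bounds.

For \eqref{eq:PV3} we expand all three factors in additive characters. By Lemma \ref{le:complete} with $k=1$, the summand is a combination of exponentials $e^{2\pi in\theta}$ with coefficients $\ll d(t)^{O(1)}(tv_1v_2)^{-1/2}$, where
\[
\theta=\frac yt+\frac{x_1}{v_1}+\frac{x_2}{v_2},\qquad y\in\Z/t\Z,\quad x_i\in(\Z/v_i\Z)^\times.
\]
No such $\theta$ is an integer, since $v_1\ne v_2$ and $(t,v_1v_2)=1$. Put $M=t[v_1,v_2]$. Each element of $M^{-1}\Z/\Z$ arises from at most $(v_1,v_2)$ triples $(y,x_1,x_2)$. The geometric sums over $n\in I$ therefore add up in absolute value to $O((v_1,v_2)M\log2M)$. Since $(v_1,v_2)M=tv_1v_2$, the claim follows.
\end{proof}

\subsection{Incomplete sums: $q$-van der Corput bounds}
We now apply Heath-Brown's differencing \cite{HB}, once or twice. For its earlier use on products of Kloosterman sums see \cite{Irving,GM}.

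\begin{lemma}\label{le:vdC}
Let $s$ be square-free, let $v_1,v_2\le V$ be distinct positive integers coprime to $s$, and let $(a_i,sv_i)=1$. For $N\ge1$ we have
\[
\sum_{n\le N}\Kl(a_1n;sv_1)\Kl(a_2n;sv_2)\ll d(sv_1v_2)^{O(1)}(\log2sV)\,N\min(\mathcal P_1,\mathcal P_2),
\]
where
\[
\mathcal P_1=\Bigl(\frac{[v_1,v_2]}N\Bigr)^{1/2}+\Bigl(\frac VN\Bigr)^{1/3}+\Bigl(\frac{s^{1/2}}N\Bigr)^{1/2},\qquad
\mathcal P_2=\Bigl(\frac VN\Bigr)^{1/5}+\Bigl(\frac{s^{1/2}}N\Bigr)^{1/4}.
\]
\end{lemma}
\begin{proof}
In this proof $\lesssim$ hides a factor $d(sv_1v_2)^{O(1)}\log2sV$. We may assume that $V\le N$, since otherwise the pointwise bound suffices. Let $f_i(n)=\Kl(a_i\overline s^2n;v_i)$. By \eqref{eq:twist}, for suitable $b_p,b_p'$ the summand equals
\[
f_1(n)f_2(n)\prod_{p\mid s}\bigl(\Psi_p(n)+\1_{b_p=b_p'}\bigr).
\]
It is therefore enough to bound, for each $t\mid s$,
\[
E:=\sum_nF(n)f_1(n)f_2(n),\qquad F:=\Psi_t\1_{[1,N]}.
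\]
From \eqref{eq:PV3} we have
\begin{equation}\label{eq:smallt}
E\lesssim t^{1/2}V.
\end{equation}

If $g$ is real and supported on $[1,N]$, and $f$ has period $m$, then Cauchy--Schwarz over the classes modulo $m$ gives
\begin{equation}\label{eq:diff}
\Bigl|\sum_ng(n)f(n)\Bigr|^2\le\|f\|_\infty^2\,m\sum_{|h|\le N/m}\Bigl|\sum_n\partial_{mh}g(n)\Bigr|.
\end{equation}
Take $g=F$, $f=f_1f_2$, and $m=[v_1,v_2]$, which is coprime to $t$. We bound the term $h=0$ trivially and the others by \eqref{eq:PV1}. This gives
\[
E^2\lesssim mN+Nt^{1/2}+N^2t^{-1/2}.
\]
Together with \eqref{eq:smallt} and $\min(Nt^{-1/4},t^{1/2}V)\le N^{2/3}V^{1/3}$, we get $E\lesssim N\mathcal P_1$.

Next take $g=Ff_2$, $f=f_1$, and $m=v_1$ in \eqref{eq:diff}. Then
\[
E^2\lesssim VN+v_1\sum_{1\le|h|\le N/v_1}|E_h|,\qquad E_h:=\sum_n\partial_{v_1h}F(n)\,\partial_{v_1h}f_2(n).
\]
The function $\partial_{v_1h}f_2$ has period $v_2$. A second use of \eqref{eq:diff}, followed by \eqref{eq:PV2}, gives
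\[
E_h^2\lesssim VN+Nt^{1/2}+N^2(h,t)^{1/2}t^{-1/2}.
\]
Summing over $h$ and using $V\le N$, we find that
\[
E\lesssim N\bigl(V/N+t^{1/2}/N+t^{-1/2}\bigr)^{1/4}.
\]
Together with \eqref{eq:smallt} and $\min(Nt^{-1/8},t^{1/2}V)\le N^{4/5}V^{1/5}$, this gives $E\lesssim N\mathcal P_2$.
\end{proof}

\section{Bilinear sums of Kloosterman sums}
In this section $N\ge1$, $U\ge1/2$, and $(\alpha_n)$ is any complex sequence supported on $[1,N]$.

\begin{proposition}\label{prop:max}
Let $r,s\ge1$ be coprime with $s$ square-free. Then
\[
\frac1U\sum_{\substack{u\sim U\\ (u,s)=1}}\max_{(a,rsu)=1}\Bigl|\sum_n\alpha_n\Kl(an;rsu)\Bigr|\ll d(rs)^{O(1)}(\log4rsU)^{O(1)}\|\alpha\|N^{1/2}\min(\mathcal K_1,\mathcal K_2),
\]
where
\[
\mathcal K_1=U^{-1/2}+\Bigl(\frac{rU^2}N\Bigr)^{1/4}+\Bigl(\frac{s^{1/2}}N\Bigr)^{1/4},\qquad
\mathcal K_2=U^{-1/2}+\Bigl(\frac{rU}N\Bigr)^{1/10}+\Bigl(\frac{s^{1/2}}N\Bigr)^{1/8}.
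\]
\end{proposition}
\begin{proof}
Let $a_u$ attain the maximum, and replace the absolute values by coefficients of modulus one. By Cauchy--Schwarz in $n$, the square of the left side is at most
\[
\frac{\|\alpha\|^2}{U^2}\sum_{\substack{u_1,u_2\sim U\\ (u_1u_2,s)=1}}\Bigl|\sum_{n\le N}\Kl(a_{u_1}n;rsu_1)\Kl(a_{u_2}n;rsu_2)\Bigr|.
\]
For $u_1=u_2$ we use the pointwise bound, which produces the term $U^{-1/2}$. For $u_1\ne u_2$ we use Lemma \ref{le:vdC} with $v_i=ru_i$, $V=2rU$, and $[v_1,v_2]\le4rU^2$. The powers of $d(u_i)$ average to powers of $\log4U$. The middle term of $\mathcal P_1$ is absorbed because
\[
(rU/N)^{1/3}=\bigl((rU^2/N)^{1/2}\bigr)^{2/3}(1/U)^{1/3}\le(rU^2/N)^{1/2}+1/U.\qedhere
\]
\end{proof}

From Lemma \ref{le:norm} we derive a large sieve inequality with a twist that depends on the modulus.

\begin{proposition}\label{prop:sieve}
Let $s$ be square-free and $(a,s)=1$. Then
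\[
\sum_{\substack{u\sim U\\ (u,s)=1}}\sum_{x\,(u)}\Bigl|\sum_n\alpha_n\Kl(a\overline u^2n;s)e_u(xn)\Bigr|^2\ll d(s)^{O(1)}\bigl(U^2+Ns^{1/2}+NUs^{-1/2}\bigr)\|\alpha\|^2.
\]
\end{proposition}
\begin{proof}
Fix a smooth $w\ge0$ supported on $[1/2,3]$ with $w\ge2$ on $[1,2]$. By positivity we may replace the condition $u\sim U$ by the weight $(U/u)w(u/U)$. After opening the square and summing over $x$, the left side is at most $U\sum_{|h|\le2N/U}\Sigma_h$, where
\[
\Sigma_h:=\sum_{(u,s)=1}w\Bigl(\frac uU\Bigr)\sum_{n_1-n_2=uh}\alpha_{n_1}\overline{\alpha_{n_2}}\,\Kl(a\overline u^2n_1;s)\Kl(a\overline u^2n_2;s).
\]
We have $\Sigma_0\ll d(s)^2U\|\alpha\|^2$ and $|\Sigma_{-h}|=|\Sigma_h|$. For $h\ge1$ write $n_i=c+hm_i$ with $0\le c<h$, so that $u=m_1-m_2$. Then
\begin{gather*}
\Sigma_h=\sum_{0\le c<h}\ \sum_{m_1,m_2}w\Bigl(\frac{m_1-m_2}U\Bigr)\alpha_{c+hm_1}\overline{\alpha_{c+hm_2}}\,B_c(m_1,m_2),\\
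B_c(m_1,m_2):=\1_{(m_1-m_2,s)=1}\prod_{i=1}^2\Kl\bigl(a(c+hm_i)\overline{(m_1-m_2)}^{\,2};s\bigr).
\end{gather*}
View $B_c$ as a matrix indexed by $\Z/s\Z$. By \eqref{eq:twist} and the Chinese remainder theorem it is a tensor product of matrices indexed by $\F_p$, for $p\mid s$. If $p\nmid h$, the substitution $x=c+hm_1$, $y=c+hm_2$ turns the factor at $p$ into $T_b$ with $b=ah^2\overline{(s/p)}^{\,2}$. Its norm is $O(p^{1/2})$ by Lemma \ref{le:norm}. If $p\mid h$, the factor has entries bounded by $4$ and so has norm at most $4p$. Hence
\[
\|B_c\|\ll d(s)^{O(1)}s^{1/2}(h,s)^{1/2}.
\]

Cut the ranges of $m_1$ and $m_2$ into intervals of length $U$. By the support of $w$, each interval is paired with $O(1)$ others. For each such pair we separate the variables in $w((m_1-m_2)/U)$ by Fourier inversion, at the cost of a factor $\|\widehat w\|_1\ll1$. We then group each $m_i$ by its class modulo $s$. By Cauchy--Schwarz this multiplies the squared norm of each sequence by at most $1+U/s$. Summing over the pairs of intervals and over $c$, we get
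\[
\Sigma_h\ll d(s)^{O(1)}s^{1/2}(h,s)^{1/2}(1+U/s)\|\alpha\|^2.
\]
The proposition follows on summing over $1\le h\le2N/U$.
\end{proof}

\begin{corollary}\label{cor:sieve}
Let $s$ be square-free and $(a,s)=1$. Then
\[
\frac1U\sum_{\substack{u\sim U\\ (u,s)=1}}\ \max_{\substack{b\equiv a\pmod s\\ (b,u)=1}}\Bigl|\sum_n\alpha_n\Kl(bn;su)\Bigr|\ll d(s)^{O(1)}\|\alpha\|\Bigl(U^{1/2}+\frac{N^{1/2}s^{1/4}}{U^{1/2}}+\frac{N^{1/2}}{s^{1/4}}\Bigr).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:twist},
\[
\Kl(bn;su)=\Kl(a\overline u^2n;s)\,u^{-1/2}\sum_{x\,(u)^*}e_u(xn+b\overline s^2\overline x).
\]
Cauchy--Schwarz in $x$ removes the dependence on $b$. Now apply Cauchy--Schwarz in $u$ and Proposition \ref{prop:sieve}.
\end{proof}

\section{Proofs of the factorable estimates}
We begin with a standard consequence of Vorono\"\i\ summation, compare \cite[Section 3]{FI}. Put
\[
\mathcal S(N;t,a):=\sum_{n\le N}d(n)\Kl(an;t).
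\]

\begin{lemma}\label{le:voronoi}
Let $X\ge2$, $q\le2X$, $(a,q)=1$, and let $\psi$ be a $\delta$-weight. Then
\[
\delta^5\Delta^\psi(X;q,a)\ll\log X+\frac Xq\sum_{t\mid q}t^{-1/2}\sum_\pm\int_1^\infty|\mathcal S(N;t,\pm a)|\Bigl(1+\frac{NX}{t^2}\Bigr)^{-2}\frac{dN}N.
\]
\end{lemma}
\begin{proof}
Write $\1_{n\equiv a\pmod q}=q^{-1}\sum_{t\mid q}\sum_{b\,(t)^*}e_t(b(n-a))$ and apply the Vorono\"\i\ formula \cite[Section 4.5]{IK} for each $b/t$. This gives
\begin{equation}\label{eq:voronoi}
\sum_{n\equiv a\pmod q}d(n)\psi\Bigl(\frac nX\Bigr)=M+\frac Xq\sum_{t\mid q}t^{-1/2}\sum_\pm\sum_{n\ge1}d(n)\Kl(\pm an;t)\,w_\pm\Bigl(\frac{nX}{t^2}\Bigr).
\end{equation}
Here $M$ is the same for all reduced classes $a$, and
\[
w_\pm(y)=\int\psi(x)J_\pm(4\pi\sqrt{xy})\,dx,\qquad J_+=-2\pi Y_0,\quad J_-=4K_0.
\]
With $j(x)=J_\pm(4\pi\sqrt{xy})$ we have $yw_\pm'(y)=\int\psi(x)xj'(x)\,dx$, which is $O(1)$ for $y\le1$. For $y\ge1$ we have $j(x)\ll1$ on $[1,2]$. Integrating by parts once, and then using Bessel's equation $(xj')'=\mp4\pi^2yj$ twice, we get
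\[
yw_\pm'(y)\ll\delta^{-5}(1+y)^{-2}\qquad(y>0).
\]
Partial summation now bounds the last term of \eqref{eq:voronoi} as required.

To obtain $\Delta^\psi$ we subtract from \eqref{eq:voronoi} its mean over the reduced classes $a$, which removes $M$. The mean of $t^{1/2}\Kl(\pm an;t)$ is $\mu(t)/\varphi(t)$ times a Ramanujan sum, so its modulus is at most $(n,t)/\varphi(t)$. Also $\sum_{n\le N}d(n)(n,t)\ll d(t)^2N\log2N$. Hence the mean of the last term of \eqref{eq:voronoi} is
\[
\ll\frac{\delta^{-5}\log X}q\sum_{t\mid q}\frac{t\,d(t)^2}{\varphi(t)}\ll\delta^{-5}\log X.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:factorMax}}
Apply Lemma \ref{le:voronoi}. The term $\log X$ is acceptable since $\mathcal L_{r,s}\ge1$. Every $t\mid rsu$ can be written as $t=r_0s_0u_0$ with $r_0\mid r$, $s_0\mid s$, and $u=u_0v$. Put $T=r_0s_0U/v$, so that $t\sim T$. Apart from the factor $\delta^{-5}$, it remains to bound
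\[
\sum_{\substack{r_0\mid r\\ s_0\mid s}}\sum_{v\le2U}\frac{r_0s_0}{rsv^2}\,\frac X{T^{3/2}}\int_1^\infty\Bigl(\frac vU\sum_{\substack{u_0\sim U/v\\ (u_0,s_0)=1}}\max_a|\mathcal S(N;r_0s_0u_0,a)|\Bigr)\Bigl(1+\frac{NX}{T^2}\Bigr)^{-2}\frac{dN}N,
\]
where $a$ runs over reduced classes. We insert Proposition \ref{prop:max} with $\|\alpha\|\ll N^{1/2}(\log2N)^{3/2}$. Each term of $N\mathcal K_i$ is proportional to $N^\kappa$ for some $\kappa\in[1/2,1]$, and
\[
\int_1^\infty N^\kappa(\log2N)^{3/2}\Bigl(1+\frac{NX}{T^2}\Bigr)^{-2}\frac{dN}N\ll\Bigl(\frac{T^2}X\Bigr)^\kappa(\log X)^{3/2}.
\]
At $N=T^2/X$, the quantities $XT^{-3/2}N\mathcal K_1$ and $XT^{-3/2}N\mathcal K_2$ are exactly \eqref{eq:L1} and \eqref{eq:L2} with $(r_0,s_0,U/v)$ in place of $(r,s,U)$. Thus the sum is
\[
\ll d(rs)^{O(1)}(\log X)^{O(1)}\sum_{r_0\mid r,\ s_0\mid s}\ \sum_{v\le2U}\frac{r_0s_0}{rsv^2}\mathcal L_{r_0,s_0}(U/v,X).
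\]
The theorem follows because $\mathcal L_{r,s}(U,X)$ is increasing in $r$, $s$, and $U$.\qed

\subsection{Proof of Theorem \ref{thm:factorLevel}}
We repeat this argument with $r=r_0=1$. For each sign, the classes that occur are congruent to $\pm a$ modulo $s_0$, so Corollary \ref{cor:sieve} applies. Put $U_0=U/v$ and $T=s_0U_0$. The exponents of $N$ again lie in $[1/2,1]$, and at $N=T^2/X$ we have
\[
\frac X{T^{3/2}}\Bigl(N^{1/2}U_0^{1/2}+\frac{Ns_0^{1/4}}{U_0^{1/2}}+\frac N{s_0^{1/4}}\Bigr)=\mathcal M_{s_0}(U_0,X).
\]
Since $s_0\mathcal M_{s_0}(U_0,X)\le s\mathcal M_s(U,X)$, the sum over $s_0$ and $v$ gives the claim.\qed

\section{Proof of Theorem \ref{thm:exceptional}}
From now on $X$ is large. Shiu's theorem \cite[Theorem 1]{Shiu} gives
\begin{equation}\label{eq:shiu}
\sum_{\substack{x-y<n\le x\\ n\equiv a\pmod q}}d(n)\ll\frac{y\log X}q\qquad\text{for }X^{9/10}\le y\le x\le X,\quad q\le X^{3/4},\quad(a,q)=1.
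\end{equation}
In particular $\Delta^*(X;q)\ll X(\log X)/q$ for such $q$. We first remove the weights from the factorable estimates.

\begin{lemma}\label{le:sum}
Let $1\le2Q\le X^{3/4}$, $X^{-1/2}\le K\le1$, and let $\mathcal Q$ be a set of integers $q\sim Q$.
\begin{enumerate}
\item[(a)] Suppose that every $q\in\mathcal Q$ factors as $rsu$ with $s$ square-free, $(s,ru)=1$, and $\mathcal L_{r,s}(u,X)\ll KX/q$. Then
\[
\sum_{q\in\mathcal Q}\Delta^*(X;q)\ll K^{1/6}X(\log X)^{O(1)}.
\]
\item[(b)] Suppose that every $q\in\mathcal Q$ is coprime to $a$ and factors as $su$ with $s$ square-free, $(s,u)=1$, and $\mathcal M_s(u,X)\ll KX/q$. Then the same bound holds for $\sum_{q\in\mathcal Q}|\Delta(X;q,a)|$, uniformly in $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=K^{1/6}/10\ge X^{-1/10}$. Choose a smooth $g$ with values in $[0,1]$, supported on $[\delta X,X]$ and equal to $1$ on $[2\delta X,(1-\delta)X]$, such that $g^{(j)}\ll_j(\delta X)^{-j}$. A smooth partition of unity writes $g(n)$ as a sum of $O(\log X)$ functions $\psi(n/Y)$, where $\psi$ is a $\delta$-weight and $\delta X/2\le Y\le X$. By \eqref{eq:shiu},
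\[
\Delta(X;q,a)=\sum_{(\psi,Y)}\Delta^\psi(Y;q,a)+O\Bigl(\frac{\delta X\log X}q\Bigr).
\]
For (a), apply Theorem \ref{thm:factorMax} to each pair $(r,s)$ that occurs, with $U=Q/(rs)$. If $rsu\sim Q$ then $u\sim U$, so $\mathcal L_{r,s}(U,Y)\le\mathcal L_{r,s}(u,X)\ll KX/Q$. The total is
\[
\ll\delta X\log X+\delta^{-5}(\log X)^{O(1)}\sum_{rs\le2Q}d(rs)^{O(1)}\frac Q{rs}\cdot\frac{KX}Q\ll K^{1/6}X(\log X)^{O(1)}.
\]
Part (b) follows in the same way from Theorem \ref{thm:factorLevel}.
\end{proof}

Write $q=q^\flat q^\sharp$, where $q^\flat$ is the product of the primes dividing $q$ exactly once. Then $q^\sharp$ is square-full and coprime to $q^\flat$. There are $O(x^{1/2})$ square-full integers up to $x$, so
\begin{equation}\label{eq:full}
\#\{q\sim Q:q^\sharp>W\}\ll QW^{-1/2}.
\end{equation}

We now prove Theorem \ref{thm:exceptional}. Let $A$ be a large absolute constant. We may assume that $\eps$ is small in terms of $A$, since otherwise all moduli may be exceptional. This also forces $X$ to be large. For $Q\le X^{1/2}$ there are no exceptions by the bound of Selberg and Hooley, so let $Q>X^{1/2}$. Put $Z=X^\eps\ge\log X$ and
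\[
\mathcal Q=\{q\sim Q:\ q^\sharp\le Z^2,\ q\text{ has a prime factor }p\in(Z^A,X^{1/10}]\}.
\]
By \eqref{eq:full} and an upper bound sieve, the number of $q\sim Q$ outside $\mathcal Q$ is
\[
\ll\frac QZ+Q\prod_{Z^A<p\le X^{1/10}}\Bigl(1-\frac1p\Bigr)\ll A\eps Q.
\]
For $q\in\mathcal Q$ take $r=1$, $u=pq^\sharp$, and $s=q/u$. Since $p>q^\sharp$, the integer $s$ is square-free and coprime to $u$. Moreover $s\le2X^{2/3}Z^{1-A}$ and $u\le X^{1/10}Z^2$. By \eqref{eq:L1},
\[
\frac qX\mathcal L_{1,s}(u,X)\ll Z^{(3-A)/2}+Z^2X^{-1/30}+Z^{(9-A)/8}\ll Z^{(9-A)/8}.
\]
Lemma \ref{le:sum}(a) and $\log X\le Z$ now give, for $A$ large enough,
\[
\sum_{q\in\mathcal Q}\Delta^*(X;q)\ll XZ^{(9-A)/48}(\log X)^{O(1)}\ll XZ^{-2}.
\]
Hence the number of $q\in\mathcal Q$ with $\Delta^*(X;q)>X/(qZ)$ is $\ll Q/Z\ll\eps Q$.\qed

\section{Proofs of Theorems \ref{thm:level} and \ref{thm:BV}}
We may assume that $\mathcal Q$ is not empty, so that $\eta\le1$, and we split it into $O(\log X)$ dyadic ranges. By \eqref{eq:shiu} and \eqref{eq:full}, the moduli with $q^\sharp>X^{\eta/4}$ contribute $O(X^{1-\eta/8}(\log X)^2)$. We therefore consider only $q$ with $q^\sharp\le X^{\eta/4}$.

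Given any factorization $q=su$, we may replace $s$ by $(s,q^\flat)$ and $u$ by the complementary divisor. After this \emph{adjustment}, $s$ is square-free and coprime to $u$, and $u$ has been multiplied by an integer of size at most $X^{\eta/4}$.

\subsection{Proof of Theorem \ref{thm:level}}
The conditions \eqref{eq:range} imply $q^{10}=(su^2)^3s^7u^4\le X^{7-4\eta}$. After the adjustment we have $su^2=qu\le X^{1-3\eta/4}$ and $s^7u^4=s^3q^4\le X^{4-\eta}$. Therefore
\[
\frac qX\mathcal M_s(u,X)=\Bigl(\frac{su^2}X\Bigr)^{1/2}+\Bigl(\frac{s^7u^4}{X^4}\Bigr)^{1/4}+\frac{q\,(su^2)^{1/4}}X\ll X^{-\eta/4}.
\]
Lemma \ref{le:sum}(b) with $K=X^{-\eta/4}$ bounds the sum by $X^{1-\eta/24}(\log X)^{O(1)}$.\qed

\subsection{Proof of Theorem \ref{thm:BV}}
In case (i) we have $\eta\le1/6$, and the adjustment gives $q=su$ with $X^\eta\le u\le X^{1/3-3\eta/4}$. By \eqref{eq:L2} and $q\le X^{2/3+\eta/22}$,
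\[
\frac qX\mathcal L_{1,s}(u,X)\le\Bigl(\frac{q^3}{X^2u}\Bigr)^{1/2}+\Bigl(\frac{q^{13}u}{X^9}\Bigr)^{1/10}+\Bigl(\frac{q^{21}}{X^{14}u}\Bigr)^{1/16}\ll X^{-\eta/352}.
\]

In case (ii) we have $\eta\le11/16$. Let $s$ be the largest divisor of $q^\flat$ not exceeding $X^{1/2}$. Either $s=q^\flat$ or $s>X^{1/2-\eta}$, and in both cases $q/s\le X^{3/16}$. Let $r$ be the largest divisor of $q/s$ not exceeding $X^{1/8}$, and put $u=q/(rs)$. Either $u=1$ or $r>X^{1/8-\eta}$, so $u\le X^{1/16+\eta}$ and $ru^2\le X^{1/4+\eta}$. By \eqref{eq:L1},
\[
\frac qX\mathcal L_{r,s}(u,X)\ll X^{-5/16-\eta}\,X^{5/16+\eta/4}\le X^{-\eta/2}.
\]

In both cases Lemma \ref{le:sum}(a) applies with $K=X^{-\eta/352}$, and the theorem follows.\qed

\end{document}
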